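# Classical verification of a quantum simulator in polynomial memory: local relaxation of a Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secular [arXiv:2401.05301] checked the Bose–Hubbard relaxation experiment of Trotzky *et al.* with parallel matrix product state simulations, until the growth of the stored state stopped the calculation. Here I prove that this exponential memory cost can be avoided. I give a Monte Carlo algorithm that computes the measured densities, currents and visibility at any time $t$ with a guaranteed error. At fixed accuracy it runs in time $e^{O(t)}$ and stores only $O(t\log t)$ numbers. These bounds include next-nearest-neighbor hopping and are independent of the interaction, the trap and the atom number. Earlier rigorous methods need either $e^{O(t)}$ memory or $e^{O(t\log t)}$ time. The algorithm has no time-step, bond-dimension or occupation-cutoff error, and its wall time falls to a polynomial given enough processors. The result is asymptotic, and I report no numerical data.

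## I. INTRODUCTION

An analog quantum simulator can be trusted only as far as it can be checked. A standard test case is the experiment of Trotzky *et al.* [1], which followed a density wave in a one-dimensional (1D) Bose gas for 20 ms. Secular [2] verified the first 5 ms using parallel time-evolving block decimation (pTEBD), with bond dimensions up to 5000 and empirical error estimates. Later times were out of reach because the matrix product state (MPS) grows exponentially with time.

In this work, I ask whether a classical verifier must store an exponentially large object at all, and show that it need not. The same observables can be estimated at any time, with rigorous error bars, in single-exponential time and almost linear memory (Theorem 2). This follows from a result for finite lattices of any dimension (Theorem 1), which also covers arrays of coupled chains.

### A. Model

I consider $N\ge1$ bosons in a rectangular box in $\mathbb Z^D$ that has $V$ sites, $\ell$ of them along its longest side. With $\hbar=1$, the Hamiltonian is

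$$
H=\sum_{x\neq y}J_{xy}\,b_x^\dagger b_y+\sum_x u_x(n_x). \tag{1}
$$

The real functions $u_x$ are arbitrary. The matrix $J_{xy}$ is Hermitian, vanishes when the $\ell^1$ distance $|x-y|$ exceeds 2, and obeys $\sum_y|J_{xy}|\le\kappa$ for every $x$. The model of Refs. [1,2] is the case

$$
D=1,\qquad \kappa=2(|J|+|J_{\rm NNN}|),\qquad u_j(n)=\tfrac U2n(n-1)+\tfrac K2(j-j_c)^2n .
$$

Throughout, $C$ denotes constants that depend only on $D$. I count arithmetic operations and stored numbers. The Appendix shows that polynomially many bits per number suffice.

### B. Relation to previous work

Yin and Lucas [3] proved a linear light cone for 1D bosons. It reduces the calculation of a local observable to a window of $O(t)$ sites. Table I lists the resulting costs.

| Method used in the window | Time | Memory |
|---|---|---|
| State vector [3] | $e^{O(t)}$ | $e^{O(t)}$ |
| Plain world-line sampling | $e^{O(t^2)}$ | $\mathrm{poly}(t)$ |
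| Recursion of Aaronson and Chen [4] | $e^{O(t\log t)}$ | $\mathrm{poly}(t)$ |
| This work | $e^{O(t)}$ | $O(t\log t)$ numbers |

*TABLE I. Rigorous costs at fixed accuracy. The third row applies the circuit algorithm of Ref. [4] to a Trotterized window.*

For sites of finite dimension, Mackay *et al.* [5] recently obtained nearly optimal matrix product approximations. These scale better with accuracy than my method, but their size is exponential in $t$. For such sites one can also turn the evolution into a circuit [6] and contract it in small memory by recursive separation [4,7]. For bosons, the known circuit needs an occupation cutoff that grows with $t$ [8], so this route leaves logarithms in the exponent. Several sampling schemes reduce memory in practice [9–11], but I know of no worst-case bound for them in this setting.

My construction borrows four ideas:

- Nested averaging comes from the multilevel methods of Mak and Egger [12] and Lüscher and Weisz [13].
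- Sampling a bounded coupling across a boundary is familiar from circuit cutting [14].
- Weighted number operators are a standard tool for boson transport [8,15].
- Osipov [16] selects a sparse cut separately for each history, in an exact simulation of single-head machines.

The new ingredient is a cut for unbounded bosonic couplings whose cost is exponential only in the size of the boundary, even when particles pile up.

## II. METHOD

### A. Observables

In the experiment, $N$ atoms start on consecutive even sites. The measured quantities are averages, over a known distribution of $N$, of

$$
n_{\rm odd}=\frac1N\sum_{j\ \rm odd}\langle n_j\rangle,\qquad
C_{\rm even}=\frac1N\sum_{j\ \rm even}\langle b_j^\dagger b_{j+1}\rangle . \tag{2}
$$

These fix the tunnel oscillation $Ae^{i\phi}=1-2n_{\rm odd}-2i\,{\rm Im}\,C_{\rm even}$ and the visibility $\nu=4\,{\rm Re}\,C_{\rm even}$ [2]. I obtain them from transition amplitudes between Fock states. Each amplitude is estimated by repeatedly cutting space-time into smaller cells.

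### B. Cells

A *link* $\lambda=(x,y)$ is an ordered pair of sites with $1\le|x-y|\le2$. It carries the term $J_\lambda b_x^\dagger b_y$. Each site is an end of at most $2z$ links, where $z=2D(D+1)$. Define

$$
r_\lambda(p)=2^{-|p-x|}+2^{-|p-y|},\qquad \gamma=\frac{1}{2z\,3^D}.
$$

Since $\sum_{x\in\mathbb Z^D}2^{-|x|}=3^D$,

$$
\gamma\sum_\lambda r_\lambda(p)\le1\quad\text{for every site }p. \tag{3}
$$

Divide $[0,t]$ into $T=\max(1,\lceil15\kappa t/\gamma\rceil)$ *slices* of length $\tau=t/T$, so that $\kappa\tau\le\gamma/15$. The slices are only for bookkeeping and involve no Trotter approximation.

A *cell* consists of the following data.

1. A sub-box $Q$, with $v$ sites and longest side $w$, and $m$ consecutive slices.
2. An initial and a final Fock configuration on $Q$.
3. For each *open* link, meaning one with exactly one end in $Q$, a list of $k_{\lambda i}\ge 0$ *event* times in each slice $i$. An event on $(x,y)$ applies $b_x^\dagger$ if $x\in Q$, and $b_y$ if $y\in Q$. Event times are distinct and lie in the interior of the slices.
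4. Complex numbers $\zeta_p$, for $p\in Q$, with

$$
|\zeta_p|\le\exp\Big[-\gamma\sum_{\lambda\ \rm open}r_\lambda(p)\Big]. \tag{4}
$$

The operator $Z=\prod_p\zeta_p^{\,n_p}$ acts at the start of every slice. Between events, the state evolves under $H_Q$, the sum of the terms of $H$ inside $Q$. Let $\mathcal A$ be the resulting amplitude from the initial to the final configuration, and normalize it as

$$
a=\frac{\mathcal A}{\prod_{\lambda,i}g(k_{\lambda i})},\qquad g(k)=\Big(\frac{ek}{\gamma}\Big)^{k/2},\quad g(0)=1 .
$$

The cell data fix the number of bosons in $Q$ at every time. The cell is *admissible* if this number stays in $[0,N]$ and ends at the total of the final configuration.

The *root* cell is the whole box over all slices, with $\zeta_p=1$. It has no open links, and its value $a$ is the desired transition amplitude. A *leaf* has $v=m=1$. Its value is an explicit product of square roots, phases and a power of $\zeta_p$.

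### C. Cuts

A cut expresses an admissible cell exactly as an average over pairs of smaller cells:

$$
a=\mathbb E\,[\,\xi\,a_1a_2\,],\qquad|\xi|\le\Gamma . \tag{5}
$$

**Time cut.** For $m\ge2$, split the slices into groups of $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. Draw the intermediate configuration uniformly among those with the required boson number. The weight $\xi$ is the number of such configurations, so I can take

$$
\Gamma=\binom{N+v}{v},\qquad \ln\Gamma\le v+v\ln(1+N/v)\le v+\sqrt{Nv}. \tag{6}
$$

**Space cut.** For $w\ge2$, a fixed plane would be expensive, because many bosons may gather next to it. I therefore let the plane depend on the history of the bosons. There are three steps.

*Step 1: find a quiet plane.* Consider the planes perpendicular to the longest side that leave between $w/4$ and $3w/4$ layers on each side. Label them $c=1,\dots,q$, where $w/3\le q\le w$. Let $\mathcal L_c$ be the set of links inside $Q$ that cross plane $c$, so that $|\mathcal L_c|\le4zv/w$.

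Insert a complete set of Fock states at the start of each slice. This writes $\mathcal A$ as a finite sum over histories $(n^1,\dots,n^m)$. For each history define

$$
W_c=\sum_{i=1}^m\sum_{p\in Q}\omega_c(p)\,n_p^i,\qquad \omega_c(p)=\gamma\sum_{\lambda\in\mathcal L_c}r_\lambda(p).
$$

A link crosses at most two planes, so Eq. (3) gives $\sum_c\omega_c(p)\le2$. By admissibility, $\sum_cW_c\le2mN$. Hence every history has a plane with

$$
W_c\le B:=6mN/w .
$$

Let $\Lambda(x)=\max(0,1-|x|)$ and $\sigma(W)=2\Lambda(W/2B)-\Lambda(W/B)$. This function equals 1 on $[0,B]$ and vanishes for $W\ge2B$. Thus $\prod_c[1-\sigma(W_c)]=0$, and telescoping gives

$$
1=\sum_{c=1}^q\sigma(W_c)\prod_{c'<c}[1-\sigma(W_{c'})]. \tag{7}
$$

*Step 2: replace the selection by on-site factors.* I use two Fourier transforms:

$$
\Lambda(x)=\int\frac{1-\cos\theta}{\pi\theta^2}\,e^{i\theta x}d\theta,\qquad
e^{-|x|}=\int\frac{e^{i\theta x}}{\pi(1+\theta^2)}\,d\theta .
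$$

Both integrals are averages over probability densities. Pick a term of $\sigma$, or of $1-\sigma$, with probability proportional to the modulus of its coefficient. This gives

$$
\sigma(W)=3\,\mathbb E[\pm e^{i\theta W}],\qquad 1-\sigma(W)=4\,\mathbb E[\pm e^{i\theta W}],
$$

where the laws of the signs and frequencies do not depend on $W$. For the selected plane I also use

$$
\sigma(W)=\sigma(W)\,e^{2B-W}e^{-|W-2B|},
$$

which holds because $\sigma$ vanishes above $2B$. Sampling all these factors independently, with $c$ uniform, turns Eq. (7) into

$$
1=\mathbb E\Big[\xi_0\,e^{-W_c}\prod_{c'\le c}e^{i\theta_{c'}W_{c'}}\Big],\qquad|\xi_0|\le q\,4^qe^{2B}. \tag{8}
$$

The law of $(c,\xi_0,\theta)$ is the same for all histories.

Insert Eq. (8) into the sum over histories. Each $W_c$ is linear in the occupations, so the exponentials are absorbed by the replacement

$$
\zeta_p\to\zeta_p\exp\Big[-\omega_c(p)+i\sum_{c'\le c}\theta_{c'}\omega_{c'}(p)\Big]. \tag{9}
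$$

The histories can then be summed again. Every open link of either half of $Q$ was already open or belongs to $\mathcal L_c$. Both halves therefore satisfy Eq. (4).

*Step 3: sample the hops across the plane.* Expand the evolution in a Dyson series in the terms of $\mathcal L_c$. The series converges absolutely because the boson number is bounded. Each of its terms factorizes between the two halves. A link with $k$ hops in a given slice contributes $(-iJ_\lambda)^k/k!$ and an integral of the hop times over $[0,\tau]^k$.

For each $\lambda\in\mathcal L_c$ and each slice, draw $k$ with probability $2^{-k-1}$, and then draw $k$ independent uniform times. These become events of both halves. Equation (5) then holds with

$$
\xi=\xi_0\prod_{\lambda\in\mathcal L_c}\prod_{i=1}^m\frac{2\,(-2iJ_\lambda\tau)^{k_{\lambda i}}\,g(k_{\lambda i})^2}{k_{\lambda i}!}.
$$

Since $k^k/k!\le e^k$ and $2e^2\kappa\tau/\gamma\le1$, each factor in the product has modulus at most 2. I can thus take $\Gamma=q\,4^qe^{2B}\,2^{4zmv/w}$, for which

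$$
\ln\Gamma\le C\,[\,w+m(N+v)/w\,]. \tag{10}
$$

If either half is inadmissible, then $a_1a_2=0$. Indeed, a negative boson number or a wrong final number gives zero amplitude. A number above $N$ in one half forces a negative number in the other. Such samples are set to zero without further work.

### D. Estimator

Let $m_*(w)=\max(1,w^2/\ell)$. The estimate $\hat a$ for an admissible cell is defined recursively.

1. If the cell is a leaf, return $a$.
2. Otherwise, use a time cut if $m>m_*(w)$, and a space cut if not.
3. Return the mean of $M=\lceil4\Gamma^2\rceil$ independent copies of $\xi\,\hat a_1\hat a_2$. Each copy uses a freshly sampled cut and independent recursive estimates of the two halves.

This rule makes small cells very short in time. That keeps them cheap even if they contain all $N$ bosons.

## III. RESULTS

### A. Bound on cell amplitudes

The operators applied at events are unbounded. The damping in Eq. (4) compensates for this, at a price that depends only on the number of events and not on the volume of the cell.

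**Lemma 1.** *Every cell has $|a|\le1$.*

*Proof.* It suffices to show that the operator for one slice, including $Z$, has norm at most $\prod_\lambda g(k_\lambda)$. Take the slice to be $[0,\tau]$. For an event $\alpha$ at time $s_\alpha$ on link $\lambda_\alpha$, put $\delta_\alpha=\gamma/(2k_{\lambda_\alpha})$. Define

$$
f_p(s)=\sum_{\alpha:\,s_\alpha>s}\delta_\alpha\,e^{4\kappa(s_\alpha-s)}\,r_{\lambda_\alpha}(p),\qquad F(s)=\sum_{p\in Q}f_p(s)\,n_p .
$$

As $e^{4\kappa\tau}<2$, we have $0\le f_p\le\gamma\sum_{\lambda\ \rm open}r_\lambda(p)\le1$. Hence $\|e^{F(0)}Z\|\le1$. Also $F(\tau)=0$. Let $\psi(s)$ be the evolving vector, and follow the norm of $\Phi=e^{F}\psi$.

Between events, $\dot F=-4\kappa F$. For $|p-p'|\le2$ we have $f_{p'}\le4f_p$, and so

$$
|\sinh(f_p-f_{p'})|\le3\sinh(1)f_p\le4f_p .
$$

Conjugation by $e^F$ multiplies $b_p^\dagger b_{p'}$ by $e^{f_p-f_{p'}}$ and leaves the on-site terms unchanged. The $\cosh$ part of the conjugated hopping is Hermitian and does not change the norm. Write $\langle\cdot\rangle$ for $\langle\Phi|\cdot|\Phi\rangle$, and use $|\langle b_p^\dagger b_{p'}\rangle|\le\langle n_p+n_{p'}\rangle/2$. Then

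$$
\tfrac12\tfrac{d}{ds}\|\Phi\|^2\le-4\kappa\langle F\rangle+\sum_p\langle n_p\rangle\sum_{p'}|J_{pp'}|\,|\sinh(f_p-f_{p'})|\le0 .
$$

At an event acting on site $p$, the weights drop from $f^-$ to $f^+$. No weight increases, and $f_p^--f_p^+\ge\delta$, where $\delta=\delta_\alpha$. Using $\sup_{n\ge0}\sqrt n\,e^{-\delta n}\le(2e\delta)^{-1/2}$,

$$
\|e^{F^+}b_p\,e^{-F^-}\|\le(2e\delta)^{-1/2},\qquad
\|e^{F^+}b_p^\dagger e^{-F^-}\|\le e^{f_p^++\delta}(2e\delta)^{-1/2}.
$$

Since $f_p^++\delta\le1$, both norms are at most $\sqrt{e/(2\delta)}=\sqrt{ek_\lambda/\gamma}$. Multiplying over all events gives the claim. ∎

### B. Variance and total cost

**Lemma 2.** *For every admissible cell, $\mathbb E\,\hat a=a$ and $\mathbb E|\hat a-a|^2\le1$.*

*Proof.* Leaves are exact. Suppose the claim holds for the two halves. Given the cut, $\hat a_1$ and $\hat a_2$ are independent, so Eq. (5) gives $\mathbb E\,\hat a=a$. By Lemma 1, $\mathbb E|\hat a_{1,2}|^2\le2$. The variance of the mean is therefore at most $4\Gamma^2/M\le1$. ∎

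The variance is thus reset at every level. What remains is to add up the cost of doing so. Put

$$
\Sigma=(N+V)\ln(2+\kappa t/\ell).
$$

**Lemma 3.** *Along any path from the root to a leaf, $\sum\ln(2M)\le C\Sigma$.*

*Proof.* Since $2M\le10\,\Gamma^2$, it is enough to bound $\sum(1+\ln\Gamma)$.

A space cut occurs only when $m/w\le1/w+w/\ell$. As $w\le v$ and $w\le\ell$, Eq. (10) becomes

$$
1+\ln\Gamma\le C\,(v+N/w+Nw/\ell).
$$

Each space cut multiplies $v$ by at most $3/4$. Any $D$ successive space cuts multiply $w$ by at most $3/4$, because the longest side is always the one that is cut. Summing geometric series gives $\sum v\le4V$, $\sum w/\ell\le4D$ and $\sum1/w\le2D$. The space cuts therefore contribute at most $C(N+V)$.

A space cut reduces $w$ by at most a factor 4, and hence $m_*$ by at most a factor 16. At most five time cuts follow it before the next space cut or leaf. By Eq. (6), these contribute at most $C(V+\sqrt{NV})$ in total.

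Finally, at most $\lceil\log_2\max(1,T/\ell)\rceil$ time cuts precede the first space cut. Each has $\ln\Gamma\le N+V$. ∎

**Theorem 1.** *Let $0<\epsilon<1/2$ and $S=\Sigma+\ln(1/\epsilon)$. Start the model (1) from any $N$-boson Fock state. Any transition amplitude to a Fock state at time $t$, and any $\langle b_x^\dagger b_y\rangle$ at time $t$, can be estimated to within $\epsilon$ with probability at least $0.9$. The expected time is at most $e^{C\Sigma}\epsilon^{-2}$, and at most $CS\ln S$ numbers are stored.*

*Proof.* By Lemma 3, one evaluation of $\hat a$ at the root visits at most $e^{C\Sigma}$ cells. The event numbers have geometric tails, so each cell takes expected time polynomial in $\Sigma$. By Lemma 2 and Chebyshev's inequality, the mean of $\lceil20/\epsilon^2\rceil$ evaluations has the required accuracy with probability at least $0.95$.

For the observable, let $a(n)$ be the amplitude to reach configuration $n$. Let $n'$ be $n$ with one boson moved from $y$ to $x$. There are $\mathcal D\le2^{N+V}$ configurations. Draw $n$ uniformly and form

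$$
\mathcal D\,\sqrt{n_y\,n'_x}\;\overline{\hat a(n')}\,\hat a(n) \tag{11}
$$

from two independent estimates, taking zero if $n_y=0$. This has mean $\langle b_x^\dagger b_y\rangle$ and second moment at most $4N^2\mathcal D^2\le e^{C\Sigma}$. Averaging $e^{C\Sigma}\epsilon^{-2}$ samples gives the claim.

For the memory bound, evaluate the recursion depth first and keep running sums. Only the cuts on the current path are stored, and a cell reads its events from the records of its ancestors. The time cuts hold $O(\Sigma)$ numbers in total. There are $O(\ln V)$ space cuts, each holding $O(V)$ numbers besides its events.

A space cut draws at most $4zmv/w\le4zV$ geometric variables, each with $\mathbb E(3/2)^k=2$. It thus creates more than $x$ events with probability at most $2^{4zV}(2/3)^x$. Abort the run if any cut creates more than $CS$ events. The whole run samples $e^{O(S)}$ cuts, so for large enough $C$ a union bound puts the abort probability below $0.01$. ∎

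At fixed nonzero density and $\kappa t=O(\ell)$, the running time is polynomial in the Hilbert space dimension. The memory is polylogarithmic in that dimension.

### C. Application to the experiment

**Theorem 2.** *For every $\eta>0$ there is a constant $C_\eta$ with the following property. Take the chain of Refs. [1,2] with any length, any $U$, $K$ and $J_{\rm NNN}$, and any distribution of $N$ that can be sampled. For $t\ge0$ and $0<\epsilon<1/2$, put $S'=2+\kappa t+\ln(1/\epsilon)$. Then the ensemble averages of $n_{\rm odd}$, $Ae^{i\phi}$ and $\nu$ can each be estimated to within $\epsilon$, with probability at least $0.9$, using*

$$
\text{expected time}\ \le e^{C_\eta(1+\kappa t)}\,\epsilon^{-2-\eta},\qquad
\text{memory}\ \le C_\eta\,S'\ln S'\ \text{numbers}.
$$

*Proof.* Let $O_p$ be $n_p$, or the Hermitian real or imaginary part of $b_p^\dagger b_{p+1}$. Write $\langle O_p\rangle_R$ for its expectation value at time $t$ when only the sites within distance $R\ge1$ of $p$ are kept. Lemma 4 in the Appendix gives, for every $\beta\ge2$,

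$$
|\langle O_p\rangle-\langle O_p\rangle_R|\le e^{C_\beta(1+\kappa t)-\beta R}. \tag{12}
$$

Suppose the nearest initial atom is at distance $d>R$ from $p$. Then $\langle O_p\rangle_R=\langle O_p\rangle_{d-1}=0$, so Eq. (12) also holds with $d-1$ in the exponent in place of $R$. At most $2N$ sites have any given value of $d$. Replacing every term of Eq. (2) by its window value therefore changes the result by at most $CR\,e^{C_\beta(1+\kappa t)-\beta R}$. This is below $\epsilon/20$ for some

$$
R\le C'_\beta(1+\kappa t)+\frac{\ln(1/\epsilon)}{\beta-1}.
$$

Now draw $N$, and then draw $p$ uniformly from the $2N-1+2R$ sites within distance $R$ of the initial cloud. Sites outside the chain, sites of the wrong parity and empty windows contribute zero. Otherwise evaluate Eq. (11) in the window around $p$, and multiply by $(2N-1+2R)/N\le2R+2$. The result is an unbiased sample of the windowed ensemble average.

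A window has at most $2R+1$ sites and no more bosons than sites. Since $\ln(2+x)\le1+x$, it has $\Sigma\le C(R+\kappa t)$. Both the cost and the second moment of a sample are thus at most $e^{C(R+\kappa t)}$. Accuracy $\epsilon$ then takes time $e^{C(R+\kappa t)}\epsilon^{-2}$. Choosing $\beta\ge2$ with $\beta-1\ge C/\eta$ gives the stated time. The memory bound follows as in Theorem 1. ∎

The factor $\epsilon^{-2}$ is the same shot-noise scaling that the quantum simulator has. For $\kappa t=O(\log N)$ and inverse-polynomial accuracy, Theorem 2 gives polynomial time and polylogarithmic memory simultaneously.

## IV. PARALLEL PERFORMANCE

In pTEBD, each process holds a segment of the chain, and its tensors grow with the bond dimension. Here the work is divided among independent samples instead.

Suppose a cell is assigned $P$ processors. If $P\le M$, share its $M$ copies evenly among them. Otherwise give each copy $\lfloor P/M\rfloor$ processors, which treat its two halves in turn by the same rule. Apply this rule to the outermost average as well. Rounding loses at most a factor 2 per level, which Lemma 3 absorbs.

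When every copy has its own processor, the sequential work is one pass through a subdivision of the root cell. Such a subdivision has fewer than $2VT$ cells, and each mean is a tree sum of depth $O(S)$. The wall time for Theorem 2 is therefore at most

$$
\mathrm{poly}(S')\left[1+\frac{e^{C_\eta(1+\kappa t)}\,\epsilon^{-2-\eta}}{P}\right]
$$

for every $P$, with a possibly larger $C_\eta$. This bound scales as $1/P$ until it becomes polynomial.

Each processor stores only its own branch of the recursion, so its memory obeys the bound of Theorem 2. It receives a description of a cell and returns a single complex number.

## V. DISCUSSION

I have shown that the observables of the experiment can be verified at any time without storing the quantum state. Relative to Ref. [2], the memory falls from exponential to almost linear, and empirical convergence tests are replaced by proved confidence bounds. Relative to the best rigorous methods, the algorithm achieves the $e^{O(t)}$ time of one and the polynomial memory of the other. Because Theorem 1 holds in three dimensions, it also applies to finite arrays with inter-chain tunneling, one of the suspected causes of the discrepancy at $U/J\approx10$ [1,2].

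There are three limitations:

- The total work is still exponential in $t$.
- At very high precision, a state-vector calculation in the window is faster, because it avoids the factor $\epsilon^{-2}$.
- The constants are large. In 1D the proof uses about $360\,\kappa t$ slices, so the algorithm as analyzed would not compete with pTEBD at 5 ms. I have not produced data for 20 ms.

Lemma 2 requires only that the leaves be evaluated exactly. One could therefore stop the recursion at the largest cells that fit in memory and treat those by a state-vector calculation. Whether this, together with sharper weights, is useful in practice remains to be tested. It is also open whether the same time and memory can be achieved deterministically.

## APPENDIX: CONVERGENCE

### 1. Window size

The following light cone and the method of proof are due to Yin and Lucas [3]. I include a derivation in the form needed above.

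**Lemma 4.** *Let $D=1$, and let the initial Fock state have at most one boson per site. For every $\beta\ge2$, Eq. (12) holds with $C_\beta$ depending only on $\beta$.*

*Proof.* I compare the radii $R$ and $R+1$, working on the larger window $I$. Only occupations up to $|I|\le2R+3$ affect the two expectation values, so I set $u_x(n)=0$ above that. All operators below then grow polynomially with the boson number, and all traces converge.

*Setup.* Let $\rho=\bigotimes_{x\in I}\rho_x$ with $\rho_x=2^{-n_x-1}$. Define $(X,Y)={\rm tr}(\rho X^\dagger Y)$ and $\|X\|_\rho^2=(X,X)$. Number-conserving operators commute with $\rho$ and so obey $\|X^\dagger\|_\rho=\|X\|_\rho$.

The map $\mathsf E_xX={\rm tr}_x(\rho_xX)$ is the orthogonal projection onto operators that do not act on $x$. These projections commute with each other and with multiplication by operators on other sites. They preserve Hermiticity and number conservation, and $\mathsf E_xb_x=0$. Put

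$$
\mathsf P_x=1-\mathsf E_x,\qquad \mu_x=n_x+1,\qquad h_{xy}=J_{xy}b_x^\dagger b_y+{\rm h.c.}
$$

The norm is multiplicative for operators on disjoint sets of sites, and $\|\mu_x^{1/2}\|_\rho^2=2$.

Let $X(s)$ be $O_p$ evolved in the Heisenberg picture within radius $R$, and define

$$
\Delta_x=\|\mu_x^{1/2}\mathsf P_xX\|_\rho^2 .
$$

*Two estimates.* Fix $x$ and put $Y=\mathsf P_xX$. For $y\ne x$, the splitting $Y=\mathsf P_x\mathsf P_yX+\mathsf E_yY$ gives

$$
\|\mu_y^{1/2}Y\|_\rho\le\sqrt{\Delta_y}+\sqrt{2\Delta_x}. \tag{A1}
$$

Next, let $G$ be Hermitian and number conserving, and suppose it does not act on $x$. Then

$$
\|\mu_x^{1/2}[h_{xy},G]\|_\rho\le C|J_{xy}|\,\|\mu_y^{1/2}\mathsf P_yG\|_\rho . \tag{A2}
$$

To see this, replace $G$ by $\mathsf P_yG$, which is allowed because $\mathsf E_yG$ commutes with $h_{xy}$. In the terms with $h_{xy}$ on the left, the operator on site $x$ factors out with constant norm. Also $b_y$ and $b_y^\dagger$ are dominated by $\mu_y^{1/2}$. The other terms take the same form after taking adjoints.

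*Growth of $\Delta_x$.* We have $\dot\Delta_x=2\,{\rm Re}\,(\mu_xY,\,i\mathsf P_x[H,X])$, with $H$ restricted to radius $R$. For any Hermitian number-conserving $G$, cyclicity of the trace gives

$$
2\,{\rm Re}\,(\mu_xY,\,i[G,Y])=i\,(Y,[\mu_x,G]Y). \tag{A3}
$$

Let $G$ be an on-site term, or a hopping term that avoids $x$. Then $\mathsf P_x[G,X]=[G,Y]$ and $[\mu_x,G]=0$, so it contributes nothing. For the remaining terms,

$$
\mathsf P_x[h_{xy},X]=[h_{xy},Y]+[h_{xy},\mathsf E_xX]-\mathsf E_x[h_{xy},Y].
$$

By Eq. (A3), the first piece contributes at most $2|J_{xy}|\sqrt{\Delta_x}\,\|\mu_y^{1/2}Y\|_\rho$. By Eq. (A2), the second contributes at most $C|J_{xy}|\sqrt{\Delta_x\Delta_y}$.

For the third piece, put $G=\mathsf E_x(\mu_xY)$. Then $\|G\|_\rho^2=(\mu_x^{1/2}G,\mu_x^{1/2}Y)$, so $\|G\|_\rho\le\sqrt{2\Delta_x}$. Moving the operator on site $x$ onto $G$ shows that

$$
|(G,h_{xy}Y)|\le C|J_{xy}|\,\|G\|_\rho\,\|\mu_y^{1/2}Y\|_\rho .
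$$

The same bound holds for $(G,Yh_{xy})$, which is the complex conjugate of $(G^\dagger,h_{xy}Y)$. Combining the three pieces with Eq. (A1),

$$
\dot\Delta_x\le C\sum_y|J_{xy}|\,(\Delta_x+\Delta_y).
$$

At $s=0$, $\Delta_x$ vanishes off the support of $O_p$ and is at most $C$ on it. Grönwall's inequality for $\sum_xe^{\alpha|x-p|}\Delta_x$, with any $\alpha>0$, now yields

$$
\Delta_x(s)\le C\exp\big(\alpha+C\kappa e^{2\alpha}s-\alpha|x-p|\big). \tag{A4}
$$

*Comparison of windows.* The initial state is an eigenvector of $\rho$ with eigenvalue at least $4^{-|I|}$. The expectation value of any operator in this state is thus at most $2^{|I|}$ times its $\rho$-norm. That norm is invariant under the evolution.

By Duhamel's formula,

$$
|\langle O_p\rangle_{R+1}-\langle O_p\rangle_R|\le2^{2R+3}\int_0^t\sum_{x,y}\|[h_{xy},X(s)]\|_\rho\,ds ,
$$

where $x$ is one of the at most two added sites and $|y-p|\ge R-1$. Since $X$ does not act on $x$, Eq. (A2) bounds each commutator by $C|J_{xy}|\sqrt{\Delta_y}$. Take $\alpha=2\beta+4$ in Eq. (A4). The difference is then at most $e^{C_\beta(1+\kappa t)-\beta R}$. Summing over all radii from $R$ upward proves the lemma, after enlarging $C_\beta$. ∎

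### 2. Word length

Let $\Pi$ stand for quantities that are polynomial in $S$, $T$ and $\ln(2+t\max|u_x(n)|)$, where the maximum is over all sites and all $n\le N$.

The geometric and Cauchy variables are elementary functions of uniform random numbers. The density associated with $\Lambda$ is sampled by rejection from the Cauchy density, since $(1-\cos\theta)/\theta^2\le\tfrac52(1+\theta^2)^{-1}$.

Run the ideal algorithm and a rounded copy on the same random numbers. There are $e^{O(S)}$ draws in expectation. By a union bound, with probability at least $0.99$ no frequency exceeds $e^\Pi$, and no draw falls within $e^{-\Pi}$ of a decision threshold or of another event time. Both copies then make the same discrete choices.

A subdivision has fewer than $2VT$ cells, each with $\Gamma\le e^\Pi$. Every intermediate value is therefore at most $e^\Pi$, and so are its derivatives with respect to the rounded data. Words of $\Pi$ bits thus keep the rounding error below $\epsilon/100$.

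For Theorem 2, the total memory in bits is polynomial in $\kappa t$, $\ln(1/\epsilon)$ and the number of bits in the input parameters.
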